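\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[top=3cm,bottom=3cm,left=2.8cm,right=2.8cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Rq}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zd}{ZD[u_0]}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

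\title[Zero dispersion limit of (CM) in the critical space]
{Weak and strong zero dispersion limits of the Calogero--Moser derivative NLS equation in the critical Hardy space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the zero dispersion limit of the Calogero--Moser derivative NLS equation exists for every initial datum in the scaling--critical space $L^2_+(\R)$, and we compute it in closed form. Its modulus is expressed through the multivalued solution of the Burgers equation, with no regularity assumption. We then show that the densities $|u^\eps|^2$ do not concentrate, and that they converge weakly in $L^1$ to the transport--collapse of $|u_0|^2$. This determines exactly where and when the convergence is strong. The results hold for both signs of the nonlinearity and at any mass, focusing solutions being continued by their explicit formula if they blow up.
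\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the \textit{Calogero--Moser derivative nonlinear Schr\"odinger equation} with a small dispersion parameter $\eps>0$,
\begin{equation}\label{CM}\tag{CM--$\eps$}
 i\p_tu^\eps+\eps\,\p_x^2u^\eps+2\sigma\, D\Pi(|u^\eps|^2)\,u^\eps=0\,,\qquad u^\eps|_{t=0}=u_0\,,\qquad x\in\R\,.
\end{equation}
Here $D=-i\p_x$, and $\Pi$ is the orthogonal projector of $L^2(\R)$ onto the Hardy space
\[
 L^2_+(\R)=\{f\in L^2(\R)\,;\ \operatorname{supp}\widehat f\subset[0,+\infty)\}\,,\qquad \widehat f(\xi)=\int_\R e^{-ix\xi}f(x)\,dx\,,
\]
whose elements we identify with their holomorphic extensions to the upper half--plane $\C_+$. The equation is focusing for $\sigma=1$ and defocusing for $\sigma=-1$. The focusing model is a formal continuum limit of the Calogero--Moser particle system \cite{ABW09}, and the defocusing one describes envelopes of internal waves \cite{Pe95}.

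When $\eps=1$, G\'erard and Lenzmann \cite{GL22} developed the Cauchy theory in Sobolev spaces. Killip, Laurens and Vi\c{s}an \cite{KLV23} proved global well--posedness in the scaling--critical space $L^2_+(\R)$, for all data if $\sigma=-1$ and for $\|u_0\|_{L^2}^2<2\pi$ if $\sigma=1$. Above that mass, focusing solutions can be unbounded in $H^s$ \cite{HK24} and can blow up in finite time \cite{KKK24}.

For $\eps=0$, the density $|u|^2$ formally obeys the Burgers equation $\p_t\rho=2\sigma\rho\,\p_x\rho$. Throughout the paper we write
\[
 \rho_0:=|u_0|^2\,,\qquad \tau:=-2\sigma t\,,\qquad \gamma_t(y):=y+\tau\rho_0(y)\,,
\]
so that $x=\gamma_t(y)$ is the Burgers characteristic issued from $y$. Badreddine \cite{Ba24} proved that $u^\eps(t)$ has a weak limit $\zd(t)$ in $L^2$ when $u_0\in L^2_+\cap L^\infty$, with $\|u_0\|^2_{L^2}<2\pi$ in the focusing case, and characterized it through the inverse of an operator on $L^2_+$. For $C^1$ data that vanish at infinity and have a bounded derivative, she expressed this limit in terms of the solutions of $\gamma_t(y)=x$. Our purpose is to remove these hypotheses, to find the limit of $|u^\eps|^2$, and to decide when the convergence is strong.

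We must first say what $u^\eps$ means. Equation \eqref{CM} reduces to the case $\eps=1$ with the datum $u_0/\sqrt\eps$, and the explicit formula of \cite{KLV23} becomes
\begin{equation}\label{EF}
 u^\eps[u_0](t,z)=\frac1{2\pi i}\,I_+\Big((X^*+2t\eps D+\tau T_{u_0}T_{\bar u_0}-z)^{-1}u_0\Big)\,,\qquad z\in\C_+\,,
\end{equation}
where $T_bf=\Pi(bf)$, $\widehat{X^*f}=i\p_\xi\widehat f$ on $(0,\infty)$, and $I_+f=\widehat f(0^+)$. The right--hand side defines an element of $L^2_+$ for all $t\in\R$ and $u_0\in L^2_+\cap L^\infty$, and it extends by continuity to all $u_0\in L^2_+$ (Lemmas~\ref{lem:W} and~\ref{lem:ext}). \emph{We take this as the definition of $u^\eps[u_0](t)$.}

In the defocusing case, it is the global solution of \cite{KLV23}. In the focusing case, it agrees with every smooth decaying solution on its interval of existence (see \cite[Section~4]{KLV23} and \cite{HK24}), hence also with every $L^2$ limit of such solutions. The rescaled mass is $\|u_0\|_{L^2}^2/\eps$, so no smallness condition independent of $\eps$ keeps it below $2\pi$, and the focusing statements of \cite{Ba24} have to be read in the same way. We do not claim that focusing solutions remain regular.

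Our first result gives the limit for all data, by a scalar formula.

\begin{theorem}\label{thm:weak}
Let $\sigma=\pm1$, $u_0\in L^2_+(\R)$ and $t\in\R$. Assume that
\begin{equation}\label{seq}
 \eps_n\to0^+\,,\qquad t_n\to t\,,\qquad u_0^n\to u_0\ \text{ in }L^2_+(\R)\,.
\end{equation}
Then $u^{\eps_n}[u_0^n](t_n)$ converges weakly in $L^2(\R)$ to the function $\zd(t)\in L^2_+(\R)$ given by
\begin{equation}\label{ZD}
 \zd(t,z)=u_0(z)\exp\left(-\frac1{2\pi i}\int_\R\Log\Big(1+\frac{\tau\,|u_0(y)|^2}{y-z}\Big)\frac{dy}{y-z}\right),\qquad z\in\C_+\,,
\end{equation}
where $\Log$ is the principal branch. The map $(t,u_0)\mapsto\zd(t)$ is continuous from $\R\times L^2_+$ to $L^2_+$ with its weak topology, and the weak convergence $u^\eps[u_0](t)\rightharpoonup\zd(t)$ is locally uniform in $t$.
\end{theorem}

If $\rho_0$ is merely integrable, the multivalued solution of the Burgers equation has no branches to speak of. The region under the graph of $\rho_0$ can still be transported along the characteristics. At time $t$, its section above $x$ and the length of this section are
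\begin{equation}\label{E}
 E(t,x):=\{v>0\,;\ \rho_0(x-\tau v)>v\}\,,\qquad \rho(t,x):=|E(t,x)|\,.
\end{equation}
The function $\rho(t)$ is Brenier's transport--collapse of $\rho_0$ \cite{Br84}, and $\int\rho(t)=\int\rho_0$.

\begin{theorem}\label{thm:burgers}
Let $u_0\in L^2_+(\R)\setminus\{0\}$ and $t\in\R$. The quotient $\zd(t,z)/u_0(z)$ is an outer function that tends to $1$ as $\im z\to+\infty$. For almost every $x\in\R$,
\begin{equation}\label{modulus}
 \log|\zd(t,x)|^2=\int_0^{\infty}\big(\one_{E(t,x)}(v)-\one_{(0,1)}(v)\big)\frac{dv}v\,,
\end{equation}
and the integral converges absolutely.

Suppose in addition that $\rho_0$ is bounded, continuous and locally of bounded variation. Then, for almost every $x$, the function $\gamma_t-x$ changes sign at finitely many points $y_0<\dots<y_{2\ell}$, and
\begin{equation}\label{branches}
 |\zd(t,x)|=\prod_{k=0}^{2\ell}|u_0(y_k)|^{(-1)^k}\,,\qquad \rho(t,x)=\sum_{k=0}^{2\ell}(-1)^k|u_0(y_k)|^2\,.
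\end{equation}
\end{theorem}

\begin{Rq}
The limit therefore has the same inner factor as $u_0$, and in particular the same zeros in $\C_+$, at all times. A normalized outer function is determined by its modulus, so \eqref{modulus} also determines the phase. For $C^1$ data, the first identity in \eqref{branches} is due to \cite{Ba24}, where the phase is written as a singular integral.
\end{Rq}

The next theorem identifies the part of the mass that the weak limit does not see.

\begin{theorem}\label{thm:density}
Let $\sigma=\pm1$ and $u_0\in L^2_+(\R)$, and assume \eqref{seq}. Then
\[
 \big|u^{\eps_n}[u_0^n](t_n)\big|^2\rightharpoonup\rho(t)\qquad\text{weakly in }L^1(\R)\,.
\]
Consequently, for every measurable set $B\subset\R$,
\begin{equation}\label{defect}
 \lim_{n\to\infty}\int_B\big|u^{\eps_n}[u_0^n](t_n)-\zd(t)\big|^2dx=\int_B\big(\rho(t)-|\zd(t)|^2\big)\,dx\,.
\end{equation}
This limit is zero if and only if, for almost every $x\in B$, the set $E(t,x)$ equals the interval $(0,\rho(t,x))$ up to a null set.
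\end{theorem}

\begin{Rq}
Where the Burgers solution has three values $v_0<v_1<v_2$, the integrand on the right of \eqref{defect} is $(v_1-v_0)(v_2-v_1)/v_1$. Weak convergence in $L^1$ implies equi--integrability, so this defect comes from oscillations alone. This holds even in the focusing case, where the mass is of order $1/\eps$ times the blow--up threshold. In particular, any mass that \eqref{EF} may lose at a blow--up time tends to $0$ with $\eps$.
\end{Rq}

\begin{corollary}\label{cor}
Let $u_0\in L^2_+(\R)$.
\begin{enumerate}
\item[(i)] For a given $t$, one has $u^\eps[u_0](t)\to\zd(t)$ strongly in $L^2(\R)$ if and only if $2\sigma t\,\p_x|u_0|^2\le1$ in the sense of distributions.
\item[(ii)] $\|\zd(t)\|_{L^p}\le\|u_0\|_{L^p}$ for all $t\in\R$ and all $0<p\le\infty$.
\item[(iii)] $\|\zd(t)\|_{L^2}\to0$ as $|t|\to\infty$.
\end{enumerate}
\end{corollary}

By (i), the convergence is strong up to and including the breaking time, and at no later time. For bounded data, the cases $p=2$ and $p=\infty$ of (ii) are in \cite{Ba24}.

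\medskip\noindent
\textbf{Related works.} \textit{KdV and Benjamin--Ono equations.} The theory of weak zero dispersion limits begins with Lax and Levermore \cite{LL83}. For the Benjamin--Ono equation, the limit is an alternating sum of Burgers branches. This was found by Miller and Xu \cite{MX11}, and proved by G\'erard \cite{Ge23} for data in $L^2\cap L^\infty$ in the form of a transport--collapse. Theorem~\ref{thm:density} thus says that, up to the direction of time, $|u^\eps|^2$ has the same weak limit as the Benjamin--Ono solution issued from $|u_0|^2$, whenever the latter result applies.

Chen \cite{Ch24} extended G\'erard's theorem, and a logarithmic formula akin to \eqref{ZD}, to locally bounded $L^2$ data that are $o(|x|)$ at infinity. He pointed out that the obstacle for general data is an exchange of two limits. The same obstacle appears here, and Lemma~\ref{lem:unique} removes it. We refer to \cite{GH26} for the Benjamin--Ono hierarchy, and to the survey \cite{GGM26} for the asymptotic profile of the oscillations with rational data. We do not study such profiles here. The defocusing equation \eqref{CM} with data that do not vanish at infinity is discussed in \cite{Ch25}.

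\textit{Origin of the methods.} As in \cite{Ge23,Ba24}, we start from the explicit formula. We rewrite it with a self--adjoint operator on the whole line, in the manner of Lax--Phillips scattering, and we solve the limiting equation by a Wiener--Hopf factorization. Uniqueness for that equation rests on a theorem of Aleksandrov \cite{Al81} and on an outer function used by Sarason for unbounded Toeplitz operators \cite{Sa08}. Theorem~\ref{thm:density} relies on the commutation relation between the position and the Lax operator, which appears in \cite{GL22,KLV23}. In the defocusing case, we use it through a positive commutator argument of Putnam--Kato type. In the focusing case the commutator has no sign, and we compare the solution on the real axis with its values at height $\eps$.

\medskip\noindent
\textbf{Notation.} We write $\ps fg=\int f\bar g$, $\|f\|=\|f\|_{L^2}$, $(f\otimes f)g=\ps gf f$, and $L^2_-=(L^2_+)^\perp$. The Cauchy integral of $h\in L^1+L^2$ is
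\[
 \Ca h(\zeta)=\frac1{2\pi i}\int_\R\frac{h(y)}{y-\zeta}\,dy\,,\qquad\zeta\in\C\setminus\R\,.
\]
Subscripts $\pm$ denote boundary values from above and from below. Thus $\Ca_+h-\Ca_-h=h$ almost everywhere, and $\Ca_+=\Pi$ on $L^2$. Finally, $d\omega_z(x)=\pi^{-1}\im z\,|x-z|^{-2}dx$ is the harmonic measure at $z\in\C_+$, and $\omega=\omega_i$.

\section{The closed formula for the zero dispersion limit}

In this section we prove Theorem~\ref{thm:weak}. We begin with two facts about \eqref{EF} at fixed $\eps>0$ and $t\in\R$. For $u\in L^2_+\cap L^\infty$, consider the following operators on the whole of $L^2(\R)$:
\begin{equation}\label{ops}
\begin{gathered}
 K_u=u\,\Pi\,\bar u\,,\qquad L=K_u-\sigma\eps D\,,\qquad U=e^{-it\eps D^2}\,,\\
 Y_0=y+2t\eps D=U^*yU\,,\qquad Y=Y_0+\tau K_u\,.
\end{gathered}
\end{equation}
The operator $K_u$ is bounded and self--adjoint. It vanishes on $L^2_-$ and equals $T_uT_{\bar u}$ on $L^2_+$. Hence $L$ is self--adjoint on $H^1(\R)$ and commutes with $\Pi$. On $L^2_+$, it is the Lax operator up to a sign. The operator $Y$ is self--adjoint on $\Dom Y_0$, and the Schwartz class is a core for it, on which $Y=y+\tau L$.

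If $F\in\Dom Y$, then $\widehat F$ is continuous and $\Pi YF=(X^*+2t\eps D+\tau T_uT_{\bar u})\Pi F$. So \eqref{EF} reads
\begin{equation}\label{EF2}
 u^\eps[u](t,z)=\frac1{2\pi i}\,\widehat{F_z}(0)\,,\qquad F_z:=(Y-z)^{-1}u\,.
\end{equation}
With $a=2t\eps$, the free resolvent $G_z=(Y_0-z)^{-1}=i\int_0^\infty e^{isz}e^{-isY_0}ds$ is
\begin{equation}\label{G}
 G_zf(y)=i\int_0^\infty e^{is(z-y)+ias^2/2}f(y-as)\,ds\,,\qquad z\in\C_+\,.
\end{equation}
For $t\neq0$, its integral kernel is bounded by $|a|^{-1}\exp(-\im z\,|y-y'|/|a|)$.

\begin{lemma}\label{lem:W}
Let $u\in L^2_+\cap L^\infty$. There is an operator $W$ on $L^2(\R)$ such that:
\begin{enumerate}
\item[(i)] $W^*$ is an isometry onto the absolutely continuous subspace of $Y$, and $W\phi(Y)=\phi(x)W$ for every bounded Borel function $\phi$;
\item[(ii)] $W$ commutes with $\Pi$, and $W=U$ on $L^2_-$;
\item[(iii)] $u^\eps[u](t)=Wu$.
\end{enumerate}
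In particular, $|u^\eps[u](t,x)|^2dx$ is the absolutely continuous part of the spectral measure $B\mapsto\|\one_B(Y)u\|^2$, and $\|u^\eps[u](t)\|\le\|u\|$.
\end{lemma}

\begin{proof}
For $t=0$, take $W=\Id$. For $t\ne0$, the operators $G_zu$ and $\bar uG_z$ are Hilbert--Schmidt by the kernel bound. Therefore
\[
 (Y-z)^{-1}-G_z=-\tau\big(\Id-\tau(Y-z)^{-1}K_u\big)(G_zu)\,\Pi\,(\bar uG_z)
\]
is of trace class. The spectrum of $Y_0$ is purely absolutely continuous. By the Kuroda--Birman theorem \cite[Theorem~XI.9]{RS79}, the strong limit $\Omega=\lim_{s\to+\infty}e^{isY}e^{-isY_0}$ exists, is an isometry onto the absolutely continuous subspace of $Y$, and intertwines $Y_0$ with $Y$.

For $s\ge0$, the operator $e^{-isY_0}=U^*e^{-isy}U$ preserves $L^2_-$, where $K_u$ vanishes. Duhamel's formula then gives $\Omega=\Id$ on $L^2_-$. Being an isometry, $\Omega$ also preserves $L^2_+$. Thus $W:=U\Omega^*$ satisfies (i) and (ii).

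By (i), $WF_z=Wu/(x-z)$. By (ii), the Fourier transform of this function equals $e^{-it\eps\xi^2}\widehat{F_z}(\xi)$ for $\xi<0$. Letting $\xi\to0^-$, we get $\widehat{F_z}(0)=\int Wu/(x-z)\,dx=2\pi i\,(Wu)(z)$, which is (iii).
\end{proof}

\begin{lemma}\label{lem:ext}
For every $u\in L^2_+$ there is a unique function $u^\eps[u](t)\in L^2_+$ with the following property: if $u_j\in L^2_+\cap L^\infty$ and $u_j\to u$ in $L^2$, then $u^\eps[u_j](t)\to u^\eps[u](t)$ weakly in $L^2$ and locally in measure. Moreover $\|u^\eps[u](t)\|\le\|u\|$.
\end{lemma}

\begin{proof}
We may assume $t\neq0$. For $u\in L^2_+$, use \eqref{G} to define the operator $A_zf=\bar u\,G_z(uf)$ and the function $b_z=\bar u\,G_z(u)$. We record three facts.

First, $z\mapsto A_z$ is bounded and continuous from $\overline{\C_+}$ to the Hilbert--Schmidt class, is holomorphic in $\C_+$, and tends to $0$ as $\im z\to\infty$. For each $z\in\overline{\C_+}$, $A_z$ depends continuously on $u\in L^2$. The regularized determinant $\det_2(\Id+\tau\Pi A_z)$ is thus bounded, holomorphic, continuous up to $\R$, and not identically zero. It follows that $\Id+\tau\Pi A_x$ is invertible for almost every $x\in\R$.

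Second, $b_z$ is the Fourier--Laplace transform in $s$ of an element of $L^2(\R_+;L^2(\R))$, of norm $|a|^{-1/2}\|u\|^2$, which depends continuously on $u$. So $b_z$ has boundary values $b_x$ in the norm of $L^2(\R)$ for almost every $x$, and $u\mapsto(b_x)_{x\in\R}$ is continuous from $L^2_+$ to $L^2(\R;L^2(\R))$.

Third, for $g\in L^2$, the function $U(ug)$ is continuous, and the dispersive estimate gives $\|U(ug)\|_{L^\infty}\le C|a|^{-1/2}\|u\|\|g\|$.

Now let $u$ be bounded, and put $g_z=-\tau\Pi(\bar uF_z)$. Then $F_z=G_z(u+ug_z)$, so that
\[
 (\Id+\tau\Pi A_z)g_z=-\tau\Pi b_z\,,\qquad u^\eps[u](t,z)=(Uu)(z)+U(ug_z)(z)\,.
\]
Letting $\im z\to0$, we obtain for almost every $x$
\[
 u^\eps[u](t,x)=(Uu)(x)+U(ug_x)(x)\,,\qquad g_x=-\tau(\Id+\tau\Pi A_x)^{-1}\Pi b_x\,.
\]
The right--hand side is defined almost everywhere for every $u\in L^2_+$. If $u_j\to u$, the three facts show that every subsequence has a further subsequence along which this expression converges almost everywhere to its value at $u$. The bound $\|u^\eps[u_j](t)\|\le\|u_j\|$ completes the proof.
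\end{proof}

The passage to the limit is contained in the next proposition. The case $\alpha=1$ concerns $Y$. The case $\alpha=0$ concerns $L$ and will be used in Section~\ref{sec:density}.

\begin{prop}\label{prop:limit}
Let $\alpha\in\{0,1\}$ and $z\in\C_+$. Let $a_n\to0$ and $\tau_n\to\tau$ be real sequences, and let $u_n\in L^2_+\cap L^\infty$ converge to $u_0$ in $L^2$. Set
\[
 F_n=(\alpha y+a_nD+\tau_nK_{u_n}-z)^{-1}u_n\,,\qquad
 \Lambda(y)=\int_0^{\rho_0(y)}\frac{\tau\,dv}{\alpha y+\tau v-z}=\Log\Big(1+\frac{\tau\rho_0(y)}{\alpha y-z}\Big).
\]
Then
\begin{equation}\label{stieltjes}
 \ps{F_n}{u_n}\longrightarrow\int_\R\int_0^{\rho_0(y)}\frac{dv\,dy}{\alpha y+\tau v-z}\,.
\end{equation}
If $\alpha=1$, then also $\widehat{F_n}(0)\to2\pi i\,u_0(z)\,e^{-\Ca\Lambda(z)}$.
\end{prop}

A weak limit $F$ of $F_n$ only satisfies $\bar u_0F\in L^1$, a space on which $\Pi$ is unbounded. The usual self--adjointness argument therefore does not show that $F$ is unique, and we replace it by the following lemma.

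\begin{lemma}\label{lem:unique}
Let $u,F\in L^2(\R)$, $\alpha\in\{0,1\}$, $\tau\in\R$ and $z\in\C_+$. If
\[
 (\alpha y-z)F+\tau\,u\,\Ca_+(\bar uF)=0\qquad\text{almost everywhere,}
\]
then $F=0$.
\end{lemma}

\begin{proof}
Let $\mathcal N^+$ be the Smirnov class of $\C_+$. By Smirnov's theorem, a function of $\mathcal N^+$ with boundary values in $L^1(\omega)$ is their Poisson integral \cite{Ga07}. We also need Aleksandrov's theorem \cite{Al81}: if $\Phi\in\mathcal N^+$ and $\omega(|\Phi|>s)=o(1/s)$ as $s\to\infty$, then\footnote{We recall the proof. Let $g_s$ be outer, with $|g_s|=\min(1,s/|\Phi|)$ on $\R$ and $g_s(\zeta)>0$. Then $\int|1-g_s|^2d\omega_\zeta\le2(1-g_s(\zeta))\le2\int\log^+(|\Phi|/s)\,d\omega_\zeta=o(1/s)$, while $\int_{|\Phi|\le s}|\Phi|^2d\omega_\zeta=o(s)$. As $\Phi g_s$ is bounded by $s$, we get $\Phi(\zeta)g_s(\zeta)=\int\Phi g_s\,d\omega_\zeta=\int_{|\Phi|\le s}\Phi\,d\omega_\zeta+o(1)$.}
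\[
 \Phi(\zeta)=\lim_{s\to\infty}\int_{|\Phi|\le s}\Phi\,d\omega_\zeta\,,\qquad\zeta\in\C_+\,.
\]
In particular, if $\overline\Phi$ is also the boundary value of a function of $\mathcal N^+$, then $\Phi$ is both holomorphic and antiholomorphic, hence constant.

We may assume $\tau\ne0$. Put $p=\Ca(\bar uF)$ and $p^\#(\zeta)=\overline{p(\bar\zeta)}$. Both belong to $\mathcal N^+$ on $\C_+$, being Cauchy integrals of $L^1$ functions. Kolmogorov's weak type inequality and the density of $L^1\cap L^2$ in $L^1$ give $\omega(|p_+|>s)=o(1/s)$. The equation gives $up_+\in L^2(\omega)$.

We claim that $p_+\in L^2(\omega)$. Let $O$ be an outer function with $|O|^2=1+|u|^2$ on $\R$. Since $p_+-p_-=\bar uF$,
\[
 Op_+-\frac{p_-}{\overline O}=\frac{\bar u}{\overline O}\,(F+up_+)\in L^2(\omega)\,.
\]
By the Riesz decomposition on the disc, this function can be written $r_1-\overline{r_2}$ with $r_1,r_2\in\mathcal N^+\cap L^2(\omega)$. Then $\Phi=Op-r_1$ and $p^\#/O-r_2$ lie in $\mathcal N^+$ and have conjugate boundary values. Moreover $|\Phi|\le|p_+|+|up_+|+|r_1|$ on $\R$, so $\omega(|\Phi|>s)=o(1/s)$. Hence $\Phi$ is constant, and the claim follows since $|O|\ge1$.

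The function $\Psi=p\,p^\#\in\mathcal N^+$ therefore has the boundary value
\[
 p_+\overline{p_-}=|p_+|^2-up_+\overline F=|p_+|^2+\tau^{-1}(\alpha y-z)|F|^2\in L^1(\omega)\,.
\]
By Smirnov's theorem, for $N>0$,
\[
 N\im\Psi(iN)=-\frac{\im z}{\pi\tau}\int_\R\frac{N^2}{N^2+y^2}\,|F(y)|^2dy\,.
\]
Since $\Psi(iN)=O(N^{-2})$, letting $N\to\infty$ gives $F=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
\textit{Step 1: convergence.} We have $\|F_n\|\le\|u_n\|/\im z$, and
\begin{equation}\label{eqn}
 (\alpha y+a_nD-z)F_n=u_n\,(m_n)_+\in L^2_+\,,\qquad m_n:=1-\tau_n\Ca(\bar u_nF_n)\,.
\end{equation}
Let $F$ be the weak limit of a subsequence. Along it, $\bar u_nF_n\rightharpoonup\bar u_0F$ weakly in $L^1$, so $m_n\to m:=1-\tau\Ca(\bar u_0F)$ pointwise in $\C_+$. Integrate \eqref{eqn} against $[2\pi i(y-\zeta)(y+i)]^{-1}$, move $D$ onto this test function, and let $n\to\infty$. This yields
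\[
 \Ca\Big(\frac{(\alpha y-z)F}{y+i}\Big)(\zeta)=
 \begin{cases}u_0(\zeta)m(\zeta)/(\zeta+i)&\text{if }\im\zeta>0\,,\\ 0&\text{if }\im\zeta<0\,.\end{cases}
\]
Hence $u_0m/(\zeta+i)$ belongs to $L^2_+$, and the jump across $\R$ gives
\begin{equation}\label{eqlim}
 (\alpha y-z)F=u_0\big(1-\tau\Ca_+(\bar u_0F)\big)\qquad\text{almost everywhere.}
\end{equation}
By Lemma~\ref{lem:unique}, this equation has only one solution in $L^2$. Thus the whole sequence converges weakly, and $F$ and $m$ depend only on $(u_0,\alpha,\tau,z)$.

Let $\alpha=1$. Then $F-u_0(z)m(z)/(y-z)\in L^2_+$, so $\widehat F(\xi)=2\pi i\,u_0(z)m(z)e^{-iz\xi}$ for $\xi<0$. On the other hand, \eqref{eqn} gives $\widehat{F_n}(\xi)=\widehat{F_n}(0)\,e^{-iz\xi+ia_n\xi^2/2}$ for $\xi<0$. We conclude that $\widehat{F_n}(0)\to2\pi i\,u_0(z)m(z)$.

\smallskip
\textit{Step 2: factorization.} We show that
\begin{equation}\label{WH}
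 m=1-\tau\Ca(\bar u_0F)=e^{-\Ca\Lambda}\qquad\text{in }\C_+\,.
\end{equation}
Assume first $u_0\in H^1\cap L^2_+$. Then $\Lambda\in H^1$, so $\Ca\Lambda$ is bounded, and $M=e^{-\Ca\Lambda}$ satisfies $M_\pm-1\in L^2_\pm$ and $M_-=e^\Lambda M_+$. The function $\widetilde F=u_0M_+/(\alpha y-z)$ lies in $L^2$, and
\[
 \tau\bar u_0\widetilde F=(e^\Lambda-1)M_+=(M_--1)-(M_+-1)\,.
\]
Thus $1-\tau\Ca(\bar u_0\widetilde F)=M$ in $\C_+$. So $\widetilde F$ solves \eqref{eqlim}, hence $\widetilde F=F$, and \eqref{WH} holds.

For general $u_0$, apply Step~1 with $a_n=0$, $\tau_n=\tau$ and $u_n\in H^1\cap L^2_+$. The corresponding functions $\Lambda_n$ satisfy $|\Lambda_n-\Lambda|\le|\tau|\,\big||u_n|^2-\rho_0\big|/\im z$, so they converge to $\Lambda$ in $L^1$, and \eqref{WH} passes to the limit.

\smallskip
\textit{Step 3: proof of \eqref{stieltjes}.} We have $\ps{F_n}{u_n}\to\ps F{u_0}$. For $h\in L^1$, $2\pi N\,\Ca h(iN)\to\int h$ as $N\to\infty$. Hence \eqref{WH} implies $\tau\ps F{u_0}=\int\Lambda$, which is \eqref{stieltjes} if $\tau\ne0$. If $\tau=0$, then $F=u_0/(\alpha y-z)$ and \eqref{stieltjes} is immediate.
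\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
By Lemma~\ref{lem:ext}, we can choose $u_n\in L^2_+\cap L^\infty$ such that
\begin{equation}\label{diag}
 \|u_n-u_0^n\|\to0\,,\qquad h_n:=u^{\eps_n}[u_0^n](t_n)-u^{\eps_n}[u_n](t_n)\to0\ \text{ locally in measure.}
\end{equation}
The sequence $h_n$ is bounded in $L^2$, so it tends weakly to $0$. By \eqref{EF2} and Proposition~\ref{prop:limit} with $\alpha=1$, $a_n=2t_n\eps_n$ and $\tau_n=-2\sigma t_n$, the functions $u^{\eps_n}[u_n](t_n)$ converge pointwise in $\C_+$ to \eqref{ZD}. They are bounded in $L^2_+$, so they converge weakly, and $\|\zd(t)\|\le\|u_0\|$.

For each $z$, the expression \eqref{ZD} is continuous in $(t,u_0)$, because $\Lambda$ depends continuously on $(t,u_0)$ in $L^1$. With the $L^2$ bound, this gives the weak continuity. Local uniformity in time follows, since the sequence $t_n\to t$ was arbitrary.
\end{proof}

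\section{Link with the Burgers equation for rough data}

We now compute the modulus of \eqref{ZD} on the real axis. In place of regularity, we use the fact that $\log|u_0|\in L^1(\omega)$ for every nonzero $u_0\in L^2_+$ \cite{Ga07}.

\begin{proof}[Proof of Theorem~\ref{thm:burgers}]
Let $\mathcal L_t(x)$ be the right--hand side of \eqref{modulus}, so that $\mathcal L_0=\log\rho_0$. We first check that
\begin{equation}\label{fubini}
 \int_\R\int_0^\infty\big|\one_{E(t,x)}(v)-\one_{(0,1)}(v)\big|\,\frac{dv}v\,d\omega(x)<\infty\,.
\end{equation}
The region $v>1$ contributes at most $\int_1^\infty|\{\rho_0>v\}|\,dv\le\|u_0\|^2$. For $v<1$, translation by $\tau v$ changes $\omega$ by a bounded factor, so this region contributes at most
\[
 C_\tau\int_0^1\omega(\rho_0\le v)\,\frac{dv}v=C_\tau\int_\R\log^-\rho_0\,d\omega<\infty\,.
\]

Write \eqref{ZD} as $\zd(t,z)=u_0(z)e^{H(z)}$. Then
\[
 H(z)=-\frac1{2\pi i}\iint_{0<v<\rho_0(y)}\frac{\tau\,dv\,dy}{(y+\tau v-z)(y-z)}\,.
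\]
This integral converges absolutely and is $O((\im z)^{-2})$. By partial fractions,
\[
 H(z)=\frac1{2\pi i}\int_0^\infty\frac{dv}v\int_{\{\rho_0>v\}}\Big(\frac1{y+\tau v-z}-\frac1{y-z}\Big)dy\,.
\]
For fixed $v$, the set $\{\rho_0>v\}$ has finite measure, and we may substitute $x=y+\tau v$ in the first term. Taking real parts and using \eqref{fubini}, we find
\[
 2\re H(z)=\int_0^\infty\frac{dv}v\int_\R\big(\one_{E(t,x)}(v)-\one_{E(0,x)}(v)\big)d\omega_z(x)=\int_\R(\mathcal L_t-\mathcal L_0)\,d\omega_z\,.
\]
Thus $e^H$ is outer, and $|e^H|^2=e^{\mathcal L_t}/\rho_0$ almost everywhere on $\R$. This proves \eqref{modulus}.

Suppose now that $\rho_0$ is bounded, continuous and locally of bounded variation, and that $t\ne0$, the case $t=0$ being trivial. By Banach's indicatrix theorem, $\gamma_t^{-1}(x)$ is finite for almost every $x$. Fix such an $x$ with $\rho_0(x)>0$. For $y=x-\tau v$, we have
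\begin{equation}\label{level}
 \gamma_t(y)-x=\tau\big(\rho_0(x-\tau v)-v\big)\,.
\end{equation}
So $\rho_0(x-\tau v)-v$ is positive for $v\le0$, is negative for large $v$, and changes sign exactly at the points $(x-y_k)/\tau=\rho_0(y_k)$. These points are monotone in $k$, so listing them as $0<v_0<\dots<v_{2\ell}$ preserves the parity of the indices. Up to a finite set,
\[
 E(t,x)=(0,v_0)\cup(v_1,v_2)\cup\dots\cup(v_{2\ell-1},v_{2\ell})\,,
\]
and \eqref{branches} follows from \eqref{E} and \eqref{modulus}.
\end{proof}

The following elementary lemma compares $|\zd|^2$ with $\rho$.

\begin{lemma}\label{lem:mean}
Let $E\subset(0,\infty)$ satisfy $\int_0^\infty|\one_E-\one_{(0,1)}|\,dv/v<\infty$, and let
$\mathsf g(E):=\exp\int_0^\infty(\one_E-\one_{(0,1)})\,dv/v$. Then, for every $r>0$,
\[
 \mathsf g(E)^r\le r\int_Ev^{r-1}dv\,,
\]
with equality if and only if $E=(0,\mathsf g(E))$ up to a null set.
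\end{lemma}

\begin{proof}
Put $s=\mathsf g(E)$. Then $\int_0^\infty(\one_E-\one_{(0,s)})\,dv/v=0$, and so
\[
 \int_Ev^{r-1}dv-\frac{s^r}r=\int_0^\infty\big(\one_E-\one_{(0,s)}\big)(v^r-s^r)\,\frac{dv}v\,.
\]
The last integrand is nonnegative, and it is positive almost everywhere on the symmetric difference of $E$ and $(0,s)$.
\end{proof}

\section{The limit of the density and strong convergence}\label{sec:density}

This section is devoted to Theorem~\ref{thm:density} and Corollary~\ref{cor}. Let $\eps_n\to0^+$ and $t_n\to t$, and let $u_n\in L^2_+\cap L^\infty$ converge to $u_0$ in $L^2$. Denote by $L_n$, $Y_n$, $W_n$ the operators of \eqref{ops} and Lemma~\ref{lem:W} associated with $(\eps_n,t_n,u_n)$, and set
\[
 \mu_n(B)=\|\one_B(Y_n)u_n\|^2\,,\qquad\nu_n(B)=\|\one_B(L_n)u_n\|^2\,.
\]
Formula \eqref{stieltjes} gives the limits of the Stieltjes transforms of these measures: take $(\alpha,a_n,\tau_n)=(1,2t_n\eps_n,-2\sigma t_n)$ for $\mu_n$, and $(\alpha,a_n,\tau_n)=(0,-\sigma\eps_n,1)$ for $\nu_n$. We obtain
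\begin{equation}\label{narrow}
 \mu_n\to\rho(t,x)\,dx\,,\qquad\nu_n\to\nu:=\one_{v>0}\,|\{\rho_0>v\}|\,dv\,.
\end{equation}
Both limits have mass $\|u_0\|^2=\lim\|u_n\|^2$, so the convergence holds against all bounded continuous functions. What remains is to rule out concentration.

\begin{prop}\label{prop:noconc}
If $B_n$ are Borel sets with $|B_n|\to0$, then $\mu_n(B_n)\to0$.
\end{prop}

The proof uses two lemmas, in which $\eps$, $t$ and $u\in L^2_+\cap L^\infty$ are fixed. We put $\hbar=2\pi\eps$ and, for $z\in\C_+$,
\[
 k_z=W^*\Big(\frac i{2\pi(x-\bar z)}\Big).
\]
By Lemma~\ref{lem:W}, for $f\in L^2$ and every interval $J$,
\begin{equation}\label{kz}
 \ps f{k_z}=(\Pi Wf)(z)\,,\qquad\|k_z\|^2=\frac1{4\pi\im z}\,,\qquad\|\one_J(Y)k_z\|\le\frac{|J|^{1/2}}{2\pi\im z}\,.
\end{equation}

Call $\psi:\R\to\R$ \emph{admissible} if it is smooth and bounded, $\psi'\in H^1(\R)$ and $\psi(0)=0$. Then $\widehat{\psi'}\in L^1$, and for a bounded operator $A$ we may form the classical double operator integral
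\[
 \Gamma_\psi[A]=\frac1{2\pi}\int_\R\int_0^1\widehat{\psi'}(s)\,e^{irsL}A\,e^{i(1-r)sL}\,dr\,ds\,.
\]
The map $\Gamma_\psi$ preserves self--adjointness, is bounded on the trace class with norm at most $\|\widehat{\psi'}\|_{L^1}$, and satisfies $\Gamma_\psi[\Id]=\psi'(L)$. If $P_v$ denotes the spectral resolution of $L$, Fourier inversion gives
\begin{equation}\label{DOI}
 \ps{\Gamma_\psi[q\otimes q]f}g=\iint\frac{\psi(v)-\psi(v')}{v-v'}\,d\ps f{P_{v'}q}\,d\ps{P_vq}g\,.
\end{equation}

\begin{lemma}\label{lem:comm}
If $\psi$ is admissible and $f,g\in\Dom Y$, then
\begin{equation}\label{comm}
 -2\pi i\big(\ps f{\psi(L)Yg}-\ps{\psi(L)Yf}g\big)=\ps{\Gamma_\psi[u\otimes u]f}g-\sigma\hbar\,\ps{\psi'(L)f}g\,.
\end{equation}
This identity remains true when $f$, $g$ or both are equal to $k_z$, provided that $Yk_z$ is read as $\bar zk_z$.
\end{lemma}

\begin{proof}
For $\eta>0$, let $\chi_\eta=(1+i\eta y)^{-1}$ and $y_\eta=y\chi_\eta$. Since $y_\eta(y)-y_\eta(y')=(y-y')\chi_\eta(y)\chi_\eta(y')$, the integral representation of $\Pi$ gives
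\[
 [y_\eta,L]=\frac i{2\pi}\,\chi_\eta Z\chi_\eta\quad\text{on }H^1(\R)\,,\qquad Z:=u\otimes u-\sigma\hbar\Id\,.
\]
Apply Duhamel's formula to $[y_\eta,e^{isL}]$ and let $\eta\to0$. For Schwartz functions $f,g$, we obtain
\[
 \ps{e^{isL}f}{yg}-\ps{e^{isL}yf}g=\frac i{2\pi}\,is\int_0^1\ps{e^{irsL}Ze^{i(1-r)sL}f}g\,dr\,.
\]
The left--hand side is unchanged if $y$ is replaced by $Y=y+\tau L$, and the identity then extends to $f,g\in\Dom Y$. Integrating against $\widehat\psi(s)/2\pi$ proves \eqref{comm} for all real $\psi\in C_c^\infty$. An admissible $\psi$ is the bounded pointwise limit of smooth truncations $\psi\,\varphi(\cdot/N)$, whose derivatives converge to $\psi'$ in $H^1$. So \eqref{comm} holds for it too.

For the last assertion, let $k^\eta=W^*\big(\frac{i\chi_\eta}{2\pi(x-\bar z)}\big)$. These vectors lie in $\Dom Y$ and converge to $k_z$. Since $\chi_\eta\in L^2_-$, Lemma~\ref{lem:W} gives $(Y-\bar z)k^\eta=\frac i{2\pi}U^*\chi_\eta\in L^2_-$. On $L^2_-$ we have $L=-\sigma\eps D$, and $|\psi(v)|\le C|v|$. Hence
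\[
 \|\psi(L)(Y-\bar z)k^\eta\|\le C\|D\chi_\eta\|=O(\eta^{1/2})\,,
\]
and we can let $\eta\to0$ in \eqref{comm}.
\end{proof}

We apply this identity to functions whose divided differences factor on $(0,\infty)$, which by \eqref{narrow} carries nearly all of the spectral measure of $L$ at $u$. Fix $\kappa\ge1$ and $0<\delta\le1/24$, and let
\[
 R(v)=\frac\kappa{\kappa+v}\ \text{ for }v>-\delta\,,\qquad R(v)=0\ \text{ for }v\le-\delta\,.
\]
Note that $0\le R\le3/2$. Choose admissible functions $\psi_1,\psi_2,\psi_3$, depending only on $\kappa$ and $\delta$, such that:
\begin{itemize}
\item $\psi_1=\psi_2=\kappa(1-R)$ on $(-\delta,\infty)$;
\item $\psi_1$ is nondecreasing, and on $(-\infty,-1]$ one has $\psi_1=-2\delta$ and $\psi_2=\kappa$;
\item $\psi_3$ is nondecreasing, vanishes on $[0,\infty)$, and satisfies $\psi_3'\ge1$ on $[-1,-\delta]$.
\end{itemize}
For $v,v'>-\delta$, the divided differences of $\psi_1$ and $\psi_2$ equal $R(v)R(v')$. Define
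\[
 q=\one_{(0,\infty)}(L)u\,,\qquad w=R(L)q\in L^2_+\,,\qquad S_j=\Gamma_{\psi_j}[u\otimes u-q\otimes q]\,.
\]
The vector $w$ does not depend on $\delta$. By \eqref{DOI},
\begin{equation}\label{rankone}
 \Gamma_{\psi_j}[u\otimes u]=w\otimes w+S_j\quad(j=1,2)\,,\qquad\Gamma_{\psi_3}[u\otimes u]=S_3\,.
\end{equation}
The positive operator $S=|S_1|+|S_2|+|S_3|$ satisfies
\begin{equation}\label{trace}
 \Tr S\le C_{\kappa,\delta}\,\|u\|\,\|u-q\|\,,\qquad|\ps{S_jf}g|^2\le\ps{Sf}f\ps{Sg}g\,.
\end{equation}
Finally, we introduce two finite measures on $\R$, a function on $\C_+$, and a length:
\[
 \lambda(B)=\|\one_B(Y)w\|^2\,,\qquad\vartheta(B)=\Tr\big(\one_B(Y)S\big)\,,\qquad\Theta(z)=\ps{Sk_z}{k_z}\,,\qquad d=\frac\eps\kappa\,.
\]

\begin{lemma}\label{lem:local}
There is a constant $C$, depending only on $\kappa$ and $\delta$, such that the following holds for every bounded interval $J$.
\begin{enumerate}
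\item[(a)] If $\sigma=-1$, then $\lambda(J)\le C(|J|+\vartheta(J))$.
\item[(b)] If $\sigma=1$, then $\lambda(J)\le C(|J|+\vartheta(J)+d)$.
\item[(c)] If $\sigma=1$ and $|J|\le d$, and if some $z\in J+i[d/2,d]$ satisfies $\Theta(z)\le\delta$ and $|(Ww)(z)|^2\ge12\delta$, then $\lambda(J)\le C(|J|+\vartheta(J))$.
\end{enumerate}
\end{lemma}

\begin{proof}
All constants below depend only on $\kappa$ and $\delta$. Put $\mathcal E=|J|+\vartheta(J)$. We may assume $\lambda(J)>0$. The unit vector $e=\lambda(J)^{-1/2}\one_J(Y)w$ satisfies
\[
 \ps ew=\lambda(J)^{1/2}\,,\qquad\ps{Se}e\le\vartheta(J)\,,\qquad\|(Y-x)e\|\le|J|\quad\text{for }x\in J\,.
\]
For $f=g=e$, the left--hand side of \eqref{comm} is $O(|J|)$, because $Y$ can be replaced by $Y-x$. Using $\psi_1$ and $\psi_3$, we get from \eqref{rankone}
\begin{equation}\label{ee}
 \lambda(J)=\sigma\hbar\,\ps{\psi_1'(L)e}e+O(\mathcal E)\,,\qquad\hbar\,\ps{\psi_3'(L)e}e=O(\mathcal E)\,.
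\end{equation}
Since $0\le\psi_1'\le C$, this proves (a) and (b).

We turn to (c). As $\psi_1'\ge R^2$ on $\R$, \eqref{ee} gives
\begin{equation}\label{Re}
 \hbar\,\|R(L)e\|^2\le\lambda(J)+C\mathcal E\,.
\end{equation}
Write $z=x+i\beta d$ with $\beta\in[1/2,1]$, and set
\[
 k=k_z\,,\qquad c=(Ww)(z)=\ps wk\,,\qquad R_\beta=(R-\beta)\one_{(-\delta,\infty)}\,.
\]
By \eqref{kz}, $\hbar\|k\|^2=\kappa/(2\beta)$.

Apply \eqref{comm} with $\psi_1$ and $f=g=k$. Its left--hand side is $4\pi\beta d\,\ps{\psi_1(L)k}k$, so
\[
 \hbar\,\Big\langle\Big(\psi_1'+\frac{2\beta}\kappa\psi_1\Big)(L)k,k\Big\rangle=|c|^2+\ps{S_1k}k\le|c|^2+\delta\,.
\]
On $(-\infty,-\delta]$, the function in parentheses is at least $-4\beta\delta/\kappa$, so this part of the spectrum contributes at least $-2\delta$. On $(-\delta,\infty)$, it equals
\[
 R^2+2\beta(1-R)=(R-\beta)^2+\beta(2-\beta)\ge\tfrac74(R-\beta)^2\,,
\]
because $|R-\beta|\le1$ and $\beta(2-\beta)\ge3/4$. Since $|c|^2\ge12\delta$, we deduce
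\begin{equation}\label{Rk}
 \hbar\,\|R_\beta(L)k\|^2\le\tfrac47\big(|c|^2+3\delta\big)\le\tfrac57|c|^2\,.
\end{equation}

Next, apply \eqref{comm} with $\psi_2$, $f=e$ and $g=k$. Its left--hand side is
\[
 -2\pi i\,\ps{\psi_2(L)(z-Y)e}k=2\pi\beta d\,\ps{\psi_2(L)e}k+O(|J|\,\|k\|)\,.
\]
Here $|J|\,\|k\|\le|J|^{1/2}$, since $|J|\le d$. Also $|\ps{S_2e}k|\le(\delta\,\vartheta(J))^{1/2}$ by \eqref{trace}. Therefore
\begin{equation}\label{ek}
 \lambda(J)^{1/2}\,c=\hbar\,\Big\langle\Big(\psi_2'+\frac\beta\kappa\psi_2\Big)(L)e,k\Big\rangle+O(\mathcal E^{1/2})\,.
\end{equation}
By the choice of $\psi_2$, we have $\psi_2'+\frac\beta\kappa\psi_2=RR_\beta+\beta+\phi$, where $\phi$ is bounded by $C$ and supported in $[-1,-\delta]$. The last two terms are small: by \eqref{kz} and \eqref{ee},
\[
 \hbar\,|\ps ek|\le\hbar\,\|\one_J(Y)k\|\le C|J|^{1/2}\,,\qquad
 \hbar\,|\ps{\phi(L)e}k|\le C\big(\hbar\,\ps{\psi_3'(L)e}e\big)^{1/2}\le C\mathcal E^{1/2}\,.
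\]
The term $RR_\beta$ is estimated by the Cauchy--Schwarz inequality, \eqref{Re} and \eqref{Rk}. Thus \eqref{ek} yields
\[
 \lambda(J)^{1/2}|c|\le\sqrt{5/7}\,\big(\lambda(J)^{1/2}+C\mathcal E^{1/2}\big)|c|+C\mathcal E^{1/2}\,.
\]
Since $5/7<1$ and $|c|^2\ge12\delta$, we conclude that $\lambda(J)\le C\mathcal E$.
\end{proof}

In the focusing case, it remains to show that the hypothesis of (c) holds outside a small set. This is where we use that the weak limit is a nonzero function of the Hardy space.

\begin{proof}[Proof of Proposition~\ref{prop:noconc}]
We may assume $u_0\ne0$, since $\mu_n(\R)=\|u_n\|^2$. The sequence $\mu_n$ is tight by \eqref{narrow}, so we may also assume $B_n\subset[-N,N]$ for a fixed $N$. We add an index $n$ to the objects defined above. By \eqref{narrow} and \eqref{trace}, for fixed $\kappa$ and $\delta$,
\begin{equation}\label{small}
 \vartheta_n(\R)=\Tr S_n\to0\,,\qquad\|u_n-w_n\|^2\to r_\kappa^2:=\int_0^\infty\Big(\frac v{\kappa+v}\Big)^2d\nu(v)\,,
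\end{equation}
where $S_n$ now stands for the operator $S$ at step $n$. Moreover $r_\kappa\to0$ as $\kappa\to\infty$. Since $\mu_n(B_n)^{1/2}\le\lambda_n(B_n)^{1/2}+\|u_n-w_n\|$, it suffices to prove that $\lambda_n(B_n)\to0$ for every large $\kappa$.

If $\sigma=-1$, Lemma~\ref{lem:local}(a) gives $\lambda_n\le C(dx+\vartheta_n)$ as measures, and we are done. From now on $\sigma=1$.

\smallskip
\textit{Step 1: a lower bound.} Let $f_n=W_nw_n$, a bounded sequence in $L^2_+$. By \eqref{ZD}, there is $z_0\in\C_+$ with $\zd(t,z_0)\neq0$. By Theorem~\ref{thm:weak}, $W_nu_n\to\zd(t)$ locally uniformly in $\C_+$. In view of \eqref{small}, for every large $\kappa$ we have $\liminf|f_n(z_0+id_n)|>0$. Fix such a $\kappa$. Jensen's inequality gives
\[
 \int_\R\log^-|f_n(x+id_n)|^2\,d\omega_{z_0}(x)\le\int_\R|f_n(x+id_n)|^2\,d\omega_{z_0}(x)-\log|f_n(z_0+id_n)|^2\,.
\]
Hence, for large $n$,
\begin{equation}\label{jensen}
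 \int_{-N-1}^{N+1}\log^-|f_n(x+id_n)|^2\,dx\le C_1\,,
\end{equation}
with $C_1$ independent of $n$ and $\delta$.

\smallskip
\textit{Step 2: counting the bad cells.} Divide $\R$ into cells $Q=[jd_n,(j+1)d_n)$, $j\in\mathbb Z$, and keep those that meet $[-N,N]$. To each cell attach the rectangle
\[
 Q^*=\{z\,;\ \operatorname{dist}(\re z,Q)\le2d_n\,,\ d_n/4\le\im z\le2d_n\}\,.
\]
The mean value inequality on discs of radius $d_n/8$ gives, with an absolute constant $C_0$,
\begin{equation}\label{sampling}
 \sum_Qd_n\sup_{Q^*}|f|^2\le C_0\|f\|^2\,,\qquad f\in L^2_+\,.
\end{equation}
Call $Q$ \emph{bad} if one of the following holds, and \emph{good} otherwise:
\begin{enumerate}
\item[(1)] $\sup_{Q^*}\Theta_n>\delta$;
\item[(2)] for some $x\in Q$, one has $|f_n|^2<12\delta$ on the whole segment $x+i[d_n/2,d_n]$.
\end{enumerate}
Write $S_n=\sum_ls_l\,g_l\otimes g_l$ with $(g_l)$ orthonormal. By \eqref{kz}, $\Theta_n=\sum_ls_l|\Pi W_ng_l|^2$. By \eqref{sampling}, the cells satisfying (1) have total length at most $C_0\delta^{-1}\Tr S_n$, which tends to $0$.

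Let $Q$ satisfy (2). We apply the two--constants theorem in the rectangle $x+d_n\big((-2,2)+i(1/4,2)\big)$, slit along the segment in (2). The shape of this domain is fixed, so the harmonic measure of the slit is at least an absolute constant $c_0>0$ at every point $x'+id_n$ with $|x'-x|\le d_n$. Since $12\delta<1$, we obtain
\[
 \log|f_n(x'+id_n)|^2\le-c_0|\log(12\delta)|+\log^+\sup_{Q^*}|f_n|^2\,,\qquad x'\in Q\,.
\]
Integrate over $Q$ and sum over the cells satisfying (2). By \eqref{jensen} and \eqref{sampling}, their total length is at most $(C_1+C_0\|f_n\|^2)/(c_0|\log(12\delta)|)$ for large $n$. The union $\mathcal B_n$ of all bad cells therefore satisfies
\[
 \limsup_{n\to\infty}|\mathcal B_n|\le\frac{C_2}{|\log(12\delta)|}\,,
\]
with $C_2$ independent of $\delta$.

\smallskip
\textit{Step 3: conclusion.} Every subinterval of a good cell satisfies the hypothesis of Lemma~\ref{lem:local}(c). So $\lambda_n\le C_{\kappa,\delta}(dx+\vartheta_n)$ on the good cells, and $\lambda_n(B_n\setminus\mathcal B_n)\to0$.

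The measure $\lambda_n$ does not depend on $\delta$. On each bad cell, we may therefore apply Lemma~\ref{lem:local}(b) with the fixed value $1/24$ in place of $\delta$. Summing and using \eqref{small}, we get $\lambda_n(\mathcal B_n)\le C_\kappa|\mathcal B_n|+o(1)$. Altogether,
\[
 \limsup_{n\to\infty}\lambda_n(B_n)\le\frac{C_\kappa C_2}{|\log(12\delta)|}\,,
\]
and we let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
The case $u_0=0$ is trivial, so let $u_0\ne0$. Choose $u_n$ and $h_n$ as in \eqref{diag}, and put $V_n=u^{\eps_n}[u_n](t_n)$. By Lemma~\ref{lem:W}, $\mu_n$ is the sum of $|V_n|^2dx$ and a singular measure. Proposition~\ref{prop:noconc}, applied to null sets, shows that the mass of the singular part tends to $0$. It also shows that $(|V_n|^2)$ is equi--integrable. By \eqref{narrow}, this sequence is tight and converges to $\rho(t)$ against bounded continuous functions. By the Dunford--Pettis theorem, it converges weakly in $L^1$. In particular $\|V_n\|\to\|u_0\|$.

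The sequence $h_n$ is bounded in $L^2$ and tends to $0$ locally in measure. Since $(|V_n|^2)$ is tight and equi--integrable, it follows that $\ps{h_n}{V_n}\to0$. By Lemma~\ref{lem:ext}, $\|V_n+h_n\|\le\|u_0^n\|$, so
\[
 \|h_n\|^2\le\|u_0^n\|^2-\|V_n\|^2-2\re\ps{h_n}{V_n}\longrightarrow0\,.
\]
Hence $|V_n+h_n|^2\rightharpoonup\rho(t)$ weakly in $L^1$, which is the first assertion.

Expanding the square and using Theorem~\ref{thm:weak} gives \eqref{defect}. By Theorem~\ref{thm:burgers}, the integrand on its right--hand side is $|E(t,x)|-\mathsf g(E(t,x))$. The last assertion is then Lemma~\ref{lem:mean} with $r=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
We may assume $u_0\ne0$ and $t\ne0$.

(i) By \eqref{level}, up to null sets,
\[
\begin{aligned}
 \{\gamma_t>x\}&=\big(x-\tau E(t,x)\big)\cup(x,+\infty)&&\text{if }\tau>0\,,\\
 \{\gamma_t<x\}&=(-\infty,x)\cup\big(x-\tau E(t,x)\big)&&\text{if }\tau<0\,.
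\end{aligned}
\]
By Theorem~\ref{thm:density} with $B=\R$, the convergence is strong if and only if, for almost every $x$, this level set is a half--line up to a null set. This means that $\gamma_t$ agrees almost everywhere with a nondecreasing function, that is, $1+\tau\,\p_x\rho_0\ge0$ in the sense of distributions.

(ii) For $p<\infty$, Theorem~\ref{thm:burgers} and Lemma~\ref{lem:mean} with $r=p/2$ give
\[
 \int_\R|\zd(t,x)|^pdx\le r\int_0^\infty v^{r-1}|\{\rho_0>v\}|\,dv=\int_\R|u_0|^pdx\,.
\]
For $p=\infty$, we use $|\zd(t,x)|^2\le|E(t,x)|\le\|\rho_0\|_{L^\infty}$.

(iii) Let $s>0$. For every $x$, we have $|E(t,x)\cap[s,\infty)|\le|\{\rho_0>s\}|/|\tau|$. Split $E(t,x)$ at $v=s$ in \eqref{modulus}, and apply Lemma~\ref{lem:mean} with $r=1$ to $E(t,x)\cap(0,s)$. This gives
\[
 |\zd(t,x)|^2\le|E(t,x)\cap(0,s)|\,\exp\Big(\frac{|\{\rho_0>s\}|}{s\,|\tau|}\Big).
\]
Integrating in $x$, we find $\limsup_{|t|\to\infty}\|\zd(t)\|^2\le\int_\R\min(\rho_0,s)\,dx$. The right--hand side tends to $0$ as $s\to0$.
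\end{proof}

\end{document}
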